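\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{avsel}{Theorem~\ref{thm:sel}}
\newtheorem*{avtam}{Theorem~\ref{thm:tam}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sel}{Sel}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\title[Averages in the $(2,8)$-torsion family]{Average Tamagawa products and $2$-Selmer groups of elliptic curves with $\Z/2\Z\times\Z/8\Z$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2018, Chan--Hanselman--Li \cite{CHL} stated two theorems on elliptic curves over $\Q$ with torsion subgroup $\Z/2\Z\times\Z/8\Z$ and parameter height at most $N$: that the average Tamagawa product has order $(\log N)^{33}$, and that the average size of the $2$-Selmer group tends to infinity. We give a short proof of the first, which uses no sieve. The second is false. We prove that this average is bounded.
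\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over $\Q$ with torsion subgroup $\Z/2\Z\times\Z/8\Z$. It has a model
\[E:y^2=x(x+S^4)(x+T^4),\qquad S=2ab,\quad T=b^2-a^2,\]
where $0<a<b$ are coprime integers of opposite parity. Chan, Hanselman and Li \cite{CHL} call these curves the \emph{$(2,8)$-torsion family}, and order them by the \emph{height} $b$. An average up to height $N$ is thus an average over
\[\cA_N:=\{(a,b):0<a<b\le N,\ \gcd(a,b)=1,\ a+b\text{ odd}\}.\]

Guided by a large database, they stated two theorems. One gives the order of magnitude of the average Tamagawa product \cite[Theorem 6.1]{CHL}. The other, modelled on work of Klagsbrun and Lemke Oliver \cite{KLO}, asserts that the average of $|\Sel_2(E)|$ tends to infinity \cite[Theorem 6.3]{CHL}.

The second assertion is deduced from a central limit theorem for the base $2$ logarithm of a Tamagawa ratio, with mean about $-2\Lambda$ and variance about $6\Lambda$, where $\Lambda=\log\log N$. The mean of the ratio is then identified with that of a log-normal variable. This step is not valid. If $X_1,X_2$ are independent Poisson variables with means $2\Lambda,4\Lambda$, then $X_1-X_2$ obeys the same central limit theorem, and yet $2^{X_1-X_2}$ has mean $e^{2\Lambda}e^{-2\Lambda}=1$.

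Chan and Verzobio \cite[Theorem 1.1]{CV} later bounded the moments of Tamagawa ratios from below in all torsion families. For the present family their bound diverges for the second moment, but they exclude it from their divergence statement for the first. Koymans and Smith \cite[Theorem 1.3]{KS} have since shown that Tamagawa ratios determine the order of magnitude of all moments of $|\Sel_\ell|$ in families with constant $\ell$-torsion.

\subsection*{Main Results}
No proof of \cite[Theorem 6.3]{CHL} can be given, because the opposite is true.

\begin{avsel}
In the $(2,8)$-torsion family, the average of $|\Sel_2(E)|$ up to height $N$ is bounded independently of $N$.
\end{avsel}

The family has constant $2$-torsion, so this falls within the scope of \cite{KS}, and we claim no priority for it. Our proof is direct and independent of that theory. It discards the large primes from the descent, an idea of Koymans, Pagano and Sofos \cite{KPS}. What remains is a character sum in nine variables, to which we apply Heath-Brown's method of linked variables \cite{HB}.

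The theorem on Tamagawa products is correct, and we prove it at full strength.

\begin{avtam}
In the $(2,8)$-torsion family, the average of the Tamagawa product $\cT(E)$ up to height $N$ is $\asymp(\log N)^{33}$.
\end{avtam}

The argument in \cite{CHL} fixes the smooth parts of three binary forms, and needs upper and lower bounds from a sieve of dimension $7$ for the cofactors. The general methods of Wolke \cite{Wolke} and Nair--Tenenbaum \cite{NT} also rest on sieves. We instead bound $\cT(E)$ from both sides, for each curve, by short divisor sums with nonnegative terms. Averaging these takes only a lattice point count and Mertens' estimates, and one Euler product gives both bounds. The ingredients are classical: Erd\H{o}s's factorization \cite{Erdos}, Rankin's trick, and majorization by small divisors in the spirit of van der Corput and Landreau \cite{Landreau}. The sieve is avoided by applying Rankin's trick before expanding into divisors.

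\subsection*{Outline of the paper}
Section~\ref{sec:prelim} computes the Tamagawa numbers and the local densities of the family. Section~\ref{sec:background} collects standard tools, of which only \eqref{eq:mertens} and the divisor bound are needed for Theorem~\ref{thm:tam}. The two theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminary properties of the family}\label{sec:prelim}
We write $\tau(n)$, $\omega(n)$ and $P^+(n)$ for the number of divisors, the number of distinct prime factors and the largest prime factor of $n$, with $P^+(1)=1$. Let $\chi_4=\leg{-4}{\cdot}$ and $\chi_8=\leg{8}{\cdot}$. Implied constants are absolute unless we say otherwise.

\subsection{The Tamagawa numbers}
Put $F=F_1F_2F_3F_4$, where
\[F_1=ab,\qquad F_2=b^2-a^2,\qquad F_3=a^2+b^2,\qquad F_4=(T-S)(T+S).\]
Then $T^2+S^2=F_3^2$ and $T^4-S^4=F_3^2F_4$. On $\cA_N$ the $F_i$ are pairwise coprime, $F_1$ is even, and $0<|F|\le 8N^{10}$.

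Replacing $(x,y)$ by $(4x,8y+4x)$ gives the integral model
\[y^2+xy=x^3+\tfrac14(S^4+T^4-1)x^2+\tfrac1{16}S^4T^4x\]
of discriminant $\Delta=F_1^8F_2^8F_3^4F_4^2$. Modulo $2$ this is $y^2+xy=x^3$, which has a split node. Modulo an odd prime dividing $F_1$, $F_2$ or $F_3F_4$, the original model has a node whose tangent slopes have square $T^4$, $S^4$ or $-T^4$ respectively. All primes dividing $F_3$ are $1\bmod 4$. So the reduction at $p\mid F$ is multiplicative, and it is split unless $p\mid F_4$ and $p\equiv3\bmod4$.

By Tate's algorithm \cite[IV.9]{Sil2}, $c_p(E)=v_p(\Delta)$ in the split case. In the nonsplit case $c_p(E)=2$, as $v_p(\Delta)$ is even. Given $(a,b)$, define a multiplicative function $c$ on the positive divisors of $F$ by setting, for $v\geq1$,
\[c(p^v)=\begin{cases}
8v&\text{if }p\mid F_1F_2,\\
4v&\text{if }p\mid F_3,\\
2v&\text{if }p\mid F_4\text{ and }p\equiv1\bmod4,\\
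2&\text{if }p\mid F_4\text{ and }p\equiv3\bmod4.
\end{cases}\]
The real place contributes a factor $2$, so $\cT(E):=\prod_{p\le\infty}c_p(E)=2c(|F|)$. For $v,w\ge1$ we have $8w\le(w+1)^3$ and $v+w\le v(w+1)$. Hence
\begin{equation}\label{eq:submult}
c(dm)\le c(d)\tau(m)^3\qquad\text{whenever }dm\mid F.
\end{equation}

\subsection{Local densities}
Let $\P_N$ and $\E_N$ denote proportion and average over $\cA_N$. Let $\P$ and $\E$ refer to the model in which, independently for each $p$, the pair $(a,b)$ is uniform among the primitive vectors of $\Z_p^2$, with $a+b$ odd when $p=2$.

\begin{lemma}\label{lem:count}
If $f$ depends only on $(a,b)\bmod q$, then
\[\E_N(f)=\E(f)+O\left(q^2\max|f|\,\frac{\log N}{N}\right).\]
\end{lemma}
\begin{proof}
Consider the classes $(\alpha,\beta)\bmod 2q$ with $\alpha+\beta$ odd and $\gcd(\alpha,\beta,q)=1$. There are at most $4q^2$ of them, they cover $\cA_N$, and they are equally likely under $\P$. By M\"obius inversion, each contains
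\[\sum_{r\le N,\ \gcd(r,2q)=1}\mu(r)\left(\frac{N^2}{8q^2r^2}+O\left(\frac Nr\right)\right)\]
points of $\cA_N$. The main term does not depend on the class, and the error is $O(N\log N)$. The case $q=1$ gives $|\cA_N|\asymp N^2$, and the lemma follows.
\end{proof}

For odd $p$, the zeros of $F$ on the projective line over $\mathbb F_p$ are simple. The number $\rho_i(p)$ of them belonging to $F_i$ is given by
\[\rho_1=\rho_2=2,\qquad\rho_3=1+\chi_4,\qquad\rho_4=2+2\chi_8,\]
because $T\pm S$ have discriminant $8$. By Hensel's lemma, for $v\geq 1$,
\begin{equation}\label{eq:density}
\P(p^v\mid F_i)=\frac{\rho_i(p)}{p^{v-1}(p+1)}\quad(p\text{ odd}),\qquad \P(2^v\mid F)=2^{1-v}.
\end{equation}

\section{Background}\label{sec:background}

\subsection{Sums over primes and divisors}
For $z\ge2$ and a nonprincipal character $\chi$ modulo $8$, Mertens' estimates read
\begin{equation}\label{eq:mertens}
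\sum_{p\le z}\frac1p=\log\log z+O(1),\qquad\sum_{p\le z}\frac{\chi(p)}p\ll1,\qquad\sum_{p\le z}\frac{\log p}p\ll\log z.
\end{equation}
If $\chi$ is a nonprincipal real character modulo $q$, partial summation gives $L(s,\chi)\ll\log q$ for $s\ge1$. Therefore
\begin{equation}\label{eq:L}
\sum_{p\le z}\frac{\chi(p)}p=\log L\left(1+\frac1{\log z},\chi\right)+O(1)\le\log\log q+O(1).
\end{equation}
We also use the divisor bound $\tau(n)\ll_\epsilon n^\epsilon$, and $\sum_{n\le x}\tau(n)^r\ll_r x(\log 2x)^{O_r(1)}$.

\subsection{The Selmer group}\label{sec:selmer}
Put $(\xi_1,\xi_2,\xi_3)=(x+T^4,x+S^4,x)$, so that $\xi_1\xi_2\xi_3=y^2$ on $E$. Complete $2$-descent \cite[X.1 and X.4]{Sil} identifies $\Sel_2(E)$ with a group of triples $(\delta_1,\delta_2,\delta_3)$ of squarefree divisors of $F$, of either sign, multiplied modulo squares. The product $\delta_1\delta_2\delta_3$ is a square. For each $p$ there is a point of $E(\Q_p)$ with $y\ne0$ at which $\xi_i\in\delta_i\Q_p^{\times2}$ for all $i$.

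\subsection{The upper bound sieve}
We use Selberg's sieve in the following form.

\begin{theorem}[Selberg, see \cite{HR}, Theorem 4.1]\label{thm:sieve}
Let $\mathcal P$ be a set of primes not exceeding $y$, and let $0\le\theta(p)\le\min(1/2,10/p)$ for $p\in\mathcal P$. Let $\mathcal B\subseteq\cA_N$ and $X\ge0$. For squarefree products $r$ of primes in $\mathcal P$, write $\P_N(\mathcal B\text{ and }r\mid F)=X\prod_{p\mid r}\theta(p)+R_r$. Then
\[\P_N(\mathcal B\text{ and }p\nmid F\text{ for all }p\in\mathcal P)\ll X\prod_{p\in\mathcal P}(1-\theta(p))+\sum_{r\le y^2}3^{\omega(r)}|R_r|.\]
\end{theorem}

\subsection{Bilinear sums of Jacobi symbols}
The next estimate is a weighted form of a standard one, see \cite[Lemma 4]{HB}. We include the usual proof.

\begin{lemma}\label{lem:bilinear}
Let $3\le Y\le z$ and $C\geq1$. Let $\alpha,\beta$ be real sequences bounded in absolute value by $C^{\omega(n)}$, and supported on odd squarefree $n>Y$ with $P^+(n)\le z$. Then
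\[\sum_{m,n}\frac{\alpha(m)\beta(n)}{mn}\leg nm\ll_C Y^{-1/6}(\log z)^{O_C(1)}.\]
\end{lemma}
\begin{proof}
Write $\lesssim$ for a bound up to a factor $O_C((\log z)^{O_C(1)})$. If $n>\exp(\log^2z)$ then $n^{1/\log z}>z$. The sum of $|\beta(n)|/n$ over such $n$ is therefore at most $z^{-1}\prod_{p\le z}(1+Ce/p)\lesssim z^{-1}$, while the full sum is $\lesssim1$. The same holds for $\alpha$, so we may assume $m,n\le\exp(\log^2z)$.

Split into $\lesssim1$ pieces, on which $M<m\le2M$ and $M'<n\le2M'$ with $M,M'\ge Y$, and on which $m,n$ are fixed modulo $4$. By quadratic reciprocity we may assume $M\le M'$. Absorb the factors $M/m$ and $M'/n$ into $\alpha$ and $\beta$. It then suffices to show that $V:=\sum\alpha(m)\beta(n)\leg nm\lesssim M^{5/6}M'$ on each piece.

Let $m$ run over the odd squarefree integers in $(M,2M]$, and let $\gamma=\beta*\beta*\beta$. H\"older's inequality gives, for suitable signs $\epsilon_m$,
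\[|V|^3\lesssim M^2\sum_m\Big|\sum_n\beta(n)\leg nm\Big|^3=M^2\sum_{l\le8M'^3}\gamma(l)\sum_m\epsilon_m\leg lm.\]
We have $\sum_l\gamma(l)^2\lesssim M'^3$. For $m_1\ne m_2$ the character $\leg{\cdot}{m_1m_2}$ is nonprincipal, so its partial sums are $O(M^2)$. Hence
\[\sum_{l\le8M'^3}\Big|\sum_m\epsilon_m\leg lm\Big|^2\ll MM'^3+M^4\ll MM'^3.\]
Cauchy's inequality now gives $|V|^3\lesssim M^{5/2}M'^3$.
\end{proof}

\section{Proofs}\label{sec:proofs}
We may assume that $N$ is large. Put $D=N^{1/20}$ and $K=\lfloor(\log D)/2000\rfloor$. For $1\le k\le K$ let
\[z_k=D^{1/k},\qquad\sigma_k=\frac{500(k-1)}{\log D}.\]
Each pair $(z,\sigma)=(z_k,\sigma_k)$ satisfies
\begin{equation}\label{eq:range}
z\ge2,\qquad0\le\sigma\le\min(1/4,\,500/\log z).
\end{equation}
In this range $p^\sigma=1+O(\log p/\log z)$ for $p\le z$. Finally, let $p_0=e^{2000}$.

\subsection{The average Tamagawa product has order \texorpdfstring{$(\log N)^{33}$}{(log N)\^{}33}}
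We start with a version of Erd\H{o}s's factorization. Its last sentence is used only in Section~\ref{sec:bounded}.

\begin{lemma}\label{lem:split}
Every positive integer $n\le8N^{10}$ can be written as $n=dm$ so that, for some $1\le k\le K$,
\[d\le D^2,\qquad P^+(d)\le z_k,\qquad\tau(m)^3\ll e^{-k}d^{\sigma_k}.\]
Moreover, $m$ has no prime factor $p$ with $p_0<p\le\sqrt{z_k}$.
\end{lemma}
\begin{proof}
Note that $n\le D^{201}$. Let $n_k$ be the largest divisor of $n$ with $P^+(n_k)\le z_k$. If $n_1\le D$, take $k=1$ and $d=n_1$. The prime factors of $m$ then exceed $D$, so $\tau(m)\le2^{201}$.

Otherwise let $k\le K$ be maximal with $n_k>D$. Multiply the prime factors of $n$ in increasing order, with multiplicity, and let $d$ be the first product to exceed $D$. Then $d\mid n_k$, so $P^+(d)\le z_k$ and $d\le D^2$. Also $d^{\sigma_k}\ge e^{500(k-1)}$. Since $2^{603}<e^{499}$, the bound on $\tau(m)^3$ will follow from
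\[\tau(m)\le2^{201(k+1)}.\]
If $k<K$, then $n_{k+1}\le D$, so $n_{k+1}\mid d$. The prime factors of $m$ thus exceed $z_{k+1}\ge\sqrt{z_k}$, and there are at most $201(k+1)$ of them with multiplicity. If $k=K$, then $2^{201(k+1)}$ exceeds a fixed positive power of $N$, so the divisor bound suffices. In that case $\sqrt{z_k}\le p_0$, and the last assertion is vacuous.
\end{proof}

\begin{theorem}\label{thm:tam}
In the $(2,8)$-torsion family, the average of the Tamagawa product $\cT(E)$ up to height $N$ is $\asymp(\log N)^{33}$.
\end{theorem}
\begin{proof}
Let $(z,\sigma)$ satisfy \eqref{eq:range}. Given $(a,b)$, let $h_\sigma$ be the multiplicative function, supported on the divisors of $F$, with
\[h_\sigma(p^v)=c(p^v)p^{v\sigma}-c(p^{v-1})p^{(v-1)\sigma}\qquad(p^v\mid F,\ v\geq1).\]
The value $h_\sigma(n)$ depends only on $(a,b)\bmod n$. As $c(p^v)$ is nondecreasing in $v$,
\begin{equation}\label{eq:h}
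0\le h_0(n)n^\sigma\le h_\sigma(n)\le\tau(n)^3n^{\sigma}\ll n,\qquad\sum_{n\mid d}h_\sigma(n)=c(d)d^\sigma\quad(d\mid F).
\end{equation}
Define a short sum and its complete expectation by
\[G(z,\sigma)=\sum_{n\le D^2,\ P^+(n)\le z}h_\sigma(n),\qquad Z(z,\sigma)=\sum_{P^+(n)\le z}\E(h_\sigma(n)).\]
By Lemma~\ref{lem:count}, $\E_N(G)-\E(G)\ll D^8(\log N)/N\ll1$.

By independence, $Z$ is an Euler product over $p\le z$, with all factors at least $1$. We have $7\rho_1+7\rho_2+3\rho_3+\rho_4=33+3\chi_4+2\chi_8$, and the powers $p^v$ with $v\ge2$ contribute $\ll\sum_{v\ge2}vp^{-3v/4}\ll p^{-3/2}$. So \eqref{eq:density} and \eqref{eq:mertens} give, uniformly in the range \eqref{eq:range},
\begin{equation}\label{eq:Z}
\begin{split}
Z(z,\sigma)&=\prod_{p\le z}\left(1+\frac{33+3\chi_4(p)+2\chi_8(p)}p+O\left(\frac1{p^{3/2}}+\frac{\log p}{p\log z}\right)\right)\\
&\asymp(\log z)^{33}.
\end{split}
\end{equation}

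\emph{Upper bound.} Factor $|F|=dm$ by Lemma~\ref{lem:split}. By \eqref{eq:submult} and \eqref{eq:h},
\[\cT(E)\ll e^{-k}c(d)d^{\sigma_k}=e^{-k}\sum_{n\mid d}h_{\sigma_k}(n)\le e^{-k}G(z_k,\sigma_k).\]
Summing over all possible $k$ and averaging, we obtain
\[\E_N(\cT(E))\ll\sum_{k\le K}e^{-k}\big(Z(z_k,\sigma_k)+1\big)\ll(\log N)^{33}.\]

\emph{Lower bound.} Take $z=D^{1/u}$ and $\sigma=1/\log z$ for a constant $u\ge1$, so that \eqref{eq:range} holds for large $N$. By \eqref{eq:h} we have $\cT(E)\ge G(z,0)$, and $h_0(n)\le e^{-2u}h_\sigma(n)$ for $n>D^2$. Hence
\[\E_N(\cT(E))\ge Z(z,0)-e^{-2u}Z(z,\sigma)-O(1).\]
The constants in \eqref{eq:Z} do not depend on $u$. For a sufficiently large fixed $u$, the right side is therefore $\gg(\log N)^{33}$.
\end{proof}

\subsection{The average size of the \texorpdfstring{$2$}{2}-Selmer group is bounded}\label{sec:bounded}

\begin{theorem}\label{thm:sel}
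In the $(2,8)$-torsion family, the average of $|\Sel_2(E)|$ up to height $N$ is bounded independently of $N$.
\end{theorem}

We first bound the Selmer group in terms of Legendre symbols. We then average this bound with multiplicative weights, and finally return to $\cA_N$.

Assign to each prime $p>p_0$ dividing $F$ one of four \emph{types}:
\[1:\ p\mid F_1,\qquad2:\ p\mid F_2,\qquad3:\ p\mid F_3\text{ or }p\,\|\,F_4,\qquad0:\ p^2\mid F_4.\]
Let $d_1,d_2,d_3$ be pairwise coprime, odd, squarefree and positive. Let $\kappa(d_1,d_2,d_3)$ count the triples of positive divisors $x_i\mid d_i$ such that, whenever $\{i,j,l\}=\{1,2,3\}$ and $p\mid d_i$,
\begin{equation}\label{eq:conditions}
\leg{x_jx_l}p=\begin{cases}\chi_4(p)&\text{if }p\mid x_3,\\1&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:descent}
For $i=1,2,3$, let $d_i$ be a product of distinct primes of type $i$. If $s$ other primes divide $F$, then $|\Sel_2(E)|\le4^{s+1}\kappa(d_1,d_2,d_3)$.
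\end{lemma}
\begin{proof}
The Selmer triples in which every $\delta_i$ is positive and divides $d_1d_2d_3$ form a subgroup of index at most $4^{s+1}$. Take such a triple, a prime $p\mid d_i$, and a point of $E(\Q_p)$ as in Section~\ref{sec:selmer}. Let $j,l$ be the other two indices, so that $p$ divides the integer $\xi_j-\xi_l$.

Suppose that $v_p(\xi_j)\le0$. Then $\xi_l/\xi_j\equiv1\bmod p$ is a square, and hence so is $\xi_i$. The valuation $v_p(\xi_j)=v_p(\xi_l)$ is either $0$ or $v_p(\xi_i)$, so it is even. Thus $p\nmid\delta_1\delta_2\delta_3$ and $\leg{\delta_i}p=1$.

Suppose that $v_p(\xi_j)>0$. Then $\xi_i$ is a unit, congruent modulo $p$ to $T^4$, $S^4$ or $-T^4$ according as $i=1,2,3$. So $\leg{\delta_i}p=1$, except when $i=3$ and $p\equiv3\bmod4$, where the symbol is $-1$. In that case $p\,\|\,F_4$, so $v_p(\xi_1-\xi_2)=1$. One of $v_p(\xi_1),v_p(\xi_2)$ then equals $1$, and their sum is even. So $p$ divides both $\delta_1$ and $\delta_2$.

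In every case $p\nmid\delta_i$, and $p$ divides both or neither of $\delta_j,\delta_l$. The triple therefore equals $(x_2x_3,x_1x_3,x_1x_2)$ for some $x_i\mid d_i$, and we have verified \eqref{eq:conditions}.
\end{proof}

Put $\lambda_1=\lambda_2=1$ and $\lambda_3=(3+\chi_4+2\chi_8)/2\geq0$.

\begin{proposition}\label{prop:sum}
Let $z\ge2$. Let $w_1,w_2,w_3$ be nonnegative multiplicative functions, supported on odd squarefree $n$ with $P^+(n)\le z$, such that
\begin{equation}\label{eq:w}
w_i(p)=\frac{2\lambda_i(p)}p+O\left(\frac1{p^2}+\frac{\log p}{p\log z}\right)\qquad(p\le z).
\end{equation}
Then, with the sum taken over pairwise coprime triples,
\[\sum_{d_1,d_2,d_3}\kappa(d_1,d_2,d_3)w_1(d_1)w_2(d_2)w_3(d_3)\ll(\log z)^7.\]
The implied constant depends only on that in \eqref{eq:w}.
\end{proposition}
\begin{proof}
We may assume that $z$ is large. The error terms in \eqref{eq:w} are $O(1/p)$ and have bounded sum over $p\le z$. Detecting each condition in \eqref{eq:conditions} by a factor $\frac12\big(1\pm\leg{x_jx_l}p\big)$ gives
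\[\kappa(d_1,d_2,d_3)=2^{-\omega(d_1d_2d_3)}\sum_{x_i,y_i\mid d_i}\Phi,\qquad\Phi=\chi_4(\gcd(x_3,y_3))\prod_{i\ne j}\leg{x_i}{y_j}.\]
Write $x_i=n_{i1}n_{i3}$ and $y_i=n_{i2}n_{i3}$, where $n_{i3}=\gcd(x_i,y_i)$. Put $w(p)=w_1(p)+w_2(p)+w_3(p)$. When we sum over the $d_i$ with the $n_{ij}$ fixed, each prime dividing no $n_{ij}$ contributes a factor $1+w(p)/2$. The sum in the proposition is therefore
\[W\prod_{p\le z}\left(1+\frac{w(p)}2\right),\qquad W:=\sum_{(n_{ij})}\Phi\prod_{i,j}g_i(n_{ij}).\]
Here $(n_{ij})$ is a $3\times3$ array of pairwise coprime integers, and $g_i$ is the multiplicative function supported on squarefree integers with $g_i(p)=w_i(p)/(2+w(p))$. The product over $p$ is $\ll(\log z)^{7/2}$, so we must show that $W\ll(\log z)^{7/2}$.

Note that $g_i(p)$ equals $\lambda_i(p)/p$ up to an error as in \eqref{eq:w}. By \eqref{eq:mertens},
\begin{equation}\label{eq:mass}
\sum_ng_1(n)\ll\log z,\qquad\sum_ng_2(n)\ll\log z,\qquad\sum_ng_3(n)\ll(\log z)^{3/2}.
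\end{equation}
Let $Y=(\log z)^B$, for a constant $B$ chosen below, and call an entry \emph{large} if it exceeds $Y$. We have $\sum_{n\le Y}g_i(n)\ll(\log Y)^{O(1)}$.

Call two positions of the array \emph{linked} if they lie in different rows and different columns. The symbol $\leg{n_{ij}}{n_{i'j'}}$ occurs in $\Phi$ exactly when $i\ne i'$, $j\in\{1,3\}$ and $j'\in\{2,3\}$. So a linked pair contributes one of its two symbols, and any other pair contributes both or neither. By quadratic reciprocity,
\begin{equation}\label{eq:Phi}
\Phi=\epsilon\prod_{\{u,v\}\text{ linked}}\leg{n_u}{n_v},
\end{equation}
where the sign $\epsilon$ depends only on the entries modulo $4$. This holds, with a suitable $\epsilon$, whichever way up we choose to write each symbol.

\emph{Two linked large entries.} Partition the terms of $W$ according to the set $U$ of positions of large entries. Suppose that $U$ contains a linked pair $u,v$. Fix the other seven entries, and fix $n_u,n_v$ modulo $4$. The symbol $\leg{n_u}{n_v}$ enforces the coprimality of $n_u$ and $n_v$, and every other factor or condition involves at most one of them. So Lemma~\ref{lem:bilinear} applies. With \eqref{eq:mass}, it bounds the contribution of $U$ by $O(Y^{-1/6}(\log z)^{O(1)})$, where the exponent is independent of $B$. Fix $B$ so that this is $O(1)$.

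\emph{Reduction to a line.} A set $U$ without a linked pair lies in a \emph{line}, that is, a row or a column. This line is unique if $|U|\ge2$. The terms with $|U|\le1$ have total absolute value $\ll(\log z)^{3/2}(\log Y)^{O(1)}$. Hence
\[W=\sum_\ell W_\ell+O((\log z)^2),\]
where $\ell$ runs over the six lines. In $W_\ell$ the six entries off $\ell$ are at most $Y$, and the three entries on $\ell$ have no size restriction. Fix $\ell$ and the entries off $\ell$, and let $Q\le Y^6$ be their product.

\emph{The terms with $Q>1$.} For $u\in\ell$, let $Q_u$ be the product of the entries linked to $u$. Each position off $\ell$ is linked to two positions on $\ell$, so at least two of the $Q_u$ exceed $1$. Expand the sign in \eqref{eq:Phi} into characters modulo $4$ of the three entries on $\ell$. The sum over these entries becomes a combination, with coefficients of size at most $1$, of eight Euler products
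\[\prod_{p\le z}\Big(1+\sum_{u\in\ell}g_{i(u)}(p)\psi_u(p)\Big)\ll\exp\Big(\sum_{u\in\ell}\sum_{p\le z}\frac{\lambda_{i(u)}(p)\psi_u(p)}p\Big).\]
Here $i(u)$ is the row of $u$, and $\psi_u$ is the character modulo $8Q$ induced by $\leg{\cdot}{Q_u}$ or by $\chi_4\leg{\cdot}{Q_u}$.

If $Q_u>1$, then $\psi_u$, $\psi_u\chi_4$ and $\psi_u\chi_8$ are nonprincipal, since $Q_u$ is odd and squarefree. Each $\lambda_i$ is a nonnegative combination of $1,\chi_4,\chi_8$. So by \eqref{eq:L} the inner sum is at most $O(\log\log 8Q)$. For the remaining $u$, if there is one, it is at most $\frac32\log\log z+O(1)$. After summing over the entries off $\ell$, the terms with $Q>1$ contribute $\ll(\log z)^{3/2}(\log Y)^{O(1)}\ll(\log z)^2$.

\emph{The terms with $Q=1$.} By \eqref{eq:mass}, each column contributes $O((\log z)^{7/2})$, and each of the first two rows contributes $O((\log z)^3)$. For the third row $\Phi=\chi_4(n_{33})$, and the contribution is
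\[\prod_{p\le z}\big(1+(2+\chi_4(p))g_3(p)\big)\ll(\log z)^{7/2},\]
because $(2+\chi_4)\lambda_3=(7+5\chi_4+4\chi_8+2\chi_4\chi_8)/2$ at odd primes. Thus $W\ll(\log z)^{7/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sel}]
Apply Lemma~\ref{lem:split} to the product of the distinct primes $p>p_0$ dividing $F$, and write $d=d_0d_1d_2d_3$ according to type. Since $4^{\omega(m)}\le\tau(m)^3$, Lemma~\ref{lem:descent} gives
\begin{equation}\label{eq:pointwise}
|\Sel_2(E)|\ll e^{-k}d^{\sigma_k}4^{\omega(d_0)}\kappa(d_1,d_2,d_3).
\end{equation}
Fix $k,d_0,\dots,d_3$, and write $(z,\sigma)=(z_k,\sigma_k)$. We bound the proportion of $\cA_N$ that gives these data.

For $p>p_0$, let $\theta_i(p)$ be the probability under $\P$ that $p$ has type $i$, and let $\theta(p)=\P(p\mid F)$. By \eqref{eq:density},
\[\theta_0(p)\ll\frac1{p^2},\quad\theta_i(p)=\frac{2\lambda_i(p)}p+O\Big(\frac1{p^2}\Big)\ \ (i\geq1),\quad\theta(p)=\frac{7+\chi_4(p)+2\chi_8(p)}{p+1}.\]
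Let $\mathcal B$ be the set of pairs for which each prime factor of each $d_i$ has type $i$. This is a condition modulo $d^2$. Let $\mathcal P$ be the set of primes $p\nmid d$ with $p_0<p\le\sqrt z$. A pair giving our data lies in $\mathcal B$, and by Lemma~\ref{lem:split} no prime of $\mathcal P$ divides $F$.

Apply Theorem~\ref{thm:sieve} with $y=\sqrt z$ and $X=\prod_i\prod_{p\mid d_i}\theta_i(p)$. For $r\le z\le D$ we have $d^2r\le D^5$, so Lemma~\ref{lem:count} gives $R_r\ll D^{10}(\log N)/N$. By \eqref{eq:mertens}, the proportion in question is
\begin{equation}\label{eq:proportion}
\ll\frac1{(\log z)^7}\prod_{i=0}^3\prod_{p\mid d_i}\frac{\theta_i(p)}{1-\theta(p)}+\frac{D^{12}\log N}N.
\end{equation}

Multiply \eqref{eq:pointwise} by \eqref{eq:proportion} and sum over $d_0,\dots,d_3$. Each $d\le D^2$ has $4^{\omega(d)}$ factorizations, and $4^{\omega(d_0)}\kappa(d_1,d_2,d_3)\le4^{\omega(d)}$. So the second term of \eqref{eq:proportion} contributes $\ll e^{-k}D^{15}(\log N)/N\ll e^{-k}$.

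For the first term, put $w_i(p)=p^\sigma\theta_i(p)/(1-\theta(p))$ if $p_0<p\le z$, and $w_i(p)=0$ otherwise. Extend these multiplicatively, with support on squarefree integers. Then $w_0(p)\ll p^{-2}$, and $w_1,w_2,w_3$ satisfy \eqref{eq:w} uniformly in $k$. All terms are nonnegative, so we may drop the bound on $d$ and the coprimality conditions involving $d_0$. By Proposition~\ref{prop:sum}, the contribution is
\[\ll\frac{e^{-k}}{(\log z)^7}\prod_p(1+4w_0(p))\sum_{d_1,d_2,d_3}\kappa(d_1,d_2,d_3)\prod_{i=1}^3w_i(d_i)\ll e^{-k}.\]
Summing over $k$ gives $\E_N(|\Sel_2(E)|)\ll1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CHL} S.~Chan, J.~Hanselman, and W.~Li. Ranks, $2$-Selmer groups, and Tamagawa numbers of elliptic curves with $\Z/2\Z\times\Z/8\Z$-torsion. In \emph{Proceedings of the Thirteenth Algorithmic Number Theory Symposium}, 2019. arXiv:1805.10709.
\bibitem{CV} S.~Chan and M.~Verzobio. Selmer groups of families of elliptic curves with an $\ell$-isogeny. arXiv:2508.21406, 2025.
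\bibitem{Erdos} P.~Erd\H{o}s. On the sum $\sum_{k=1}^xd(f(k))$. \emph{J. London Math. Soc.}, 27:7--15, 1952.
\bibitem{HR} H.~Halberstam and H.-E. Richert. \emph{Sieve Methods}. Academic Press, 1974.
\bibitem{HB} D.~R. Heath-Brown. The size of Selmer groups for the congruent number problem. \emph{Invent. Math.}, 111:171--195, 1993.
\bibitem{KLO} Z.~Klagsbrun and R.~J. Lemke~Oliver. The distribution of the Tamagawa ratio in the family of elliptic curves with a two-torsion point. \emph{Res. Math. Sci.}, 1, 2014. arXiv:1406.6745.
\bibitem{KPS} P.~Koymans, C.~Pagano, and E.~Sofos. Elliptic fibrations and $3\cdot2^k$. arXiv:2409.02080, 2024.
\bibitem{KS} P.~Koymans and A.~Smith. Tamagawa ratios and unbounded Selmer moments. arXiv:2606.31649, 2026.
\bibitem{Landreau} B.~Landreau. A new proof of a theorem of van der Corput. \emph{Bull. London Math. Soc.}, 21:366--368, 1989.
\bibitem{NT} M.~Nair and G.~Tenenbaum. Short sums of certain arithmetic functions. \emph{Acta Math.}, 180:119--144, 1998.
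\bibitem{Sil2} J.~H. Silverman. \emph{Advanced Topics in the Arithmetic of Elliptic Curves}. Springer, 1994.
\bibitem{Sil} J.~H. Silverman. \emph{The Arithmetic of Elliptic Curves}. Springer, second edition, 2009.
\bibitem{Wolke} D.~Wolke. Multiplikative Funktionen auf schnell wachsenden Folgen. \emph{J. Reine Angew. Math.}, 251:54--67, 1971.
\end{thebibliography}
\end{document}
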